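\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Common Dehn surgeries of twisted knots]
{Common Dehn surgeries of knots obtained by twisting along annuli and disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
We prove that twisting a knot in the 3-sphere along an annulus, or along a system of disjoint disks, never produces infinitely many distinct knots that share two Dehn surgeries.
\end{abstract}

\maketitle

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57K10; 57K30
\end{small}

\section*{Introduction}

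A knot in the 3-sphere is in general not determined by one of its Dehn surgeries. The first example is due to Lickorish \cite{Lic76}, and Hayden, Piccirillo and Wakelin \cite{HPW25} showed that every rational slope is shared by some pair of distinct knots. For integral slopes much more is true. Osoinach \cite{Oso06} found infinitely many knots with the same $0$-surgery by twisting one knot repeatedly along an annulus. This operation, the {\it annulus twist}, has become the basic source of infinite families of this kind.

Kegel and Piccirillo \cite{KP25} constructed pairs of distinct knots that share four surgeries, and they asked whether an infinite family of distinct knots can share several surgeries \cite[Section 4]{KP25}. In this paper we show that the annulus twist cannot give such a family. More precisely, if infinitely many of the twists of a knot along an annulus share two surgeries, then all of the twists are the same knot (cf.\ Section \ref{sec:knots}). There is no hypothesis on the knot, the annulus or the two slopes. We also show that only finitely many of the knots obtained by twisting along a fixed system of disjoint disks can share two surgeries. The main step concerns twisting along any number of curves. We prove that a twist which can be undone in the 3-sphere and in two surgeries on the knot does not change the knot (cf.\ Section \ref{sec:three}). We do not answer the question of Kegel and Piccirillo for arbitrary families. The remark at the end of the paper explains where our method stops.

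In \cite{Ter07}, Teragaito used annulus twists to find infinitely many knots whose $4$-surgeries are the same Seifert fibered manifold. In \cite{AJOT13}, Abe, Jong, Omae and Takeuchi applied them to the traces of surgeries, and in \cite{AJLO15}, Abe, Jong, Luecke and Osoinach obtained an infinite family for each integral slope. Each of these constructions provides one common slope. For annulus twists, our theorem shows that this is the best possible.

Hyperbolic Dehn surgery restricts such families when one of the slopes is long, but it gives no information about short slopes such as $0$ and $1$. We use instead Gabai's theorem \cite{Gab87a} that a class disjoint from a boundary torus loses Thurston norm in at most one filling of that torus. In \cite{ST89}, Scharlemann and Thompson used this theorem to compare the genera of links related by Conway moves. We apply it to sums and differences of annuli that lie in three different fillings. This leaves a single configuration, which we exclude by studying non-separating spheres.

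All manifolds in this paper are piecewise linear, and all 3-manifolds are compact, connected and oriented.

\begin{notation}
We write $N(L)$ for a regular neighborhood of a link $L$ and $E(L)$ for its exterior. The result of $r$-surgery on a knot $K\subset S^3$ is $S^3_r(K)$. Knots {\it share} their $r$-surgery if these manifolds are homeomorphic; the homeomorphisms need not preserve orientation. We identify a slope on a torus with a curve representing it, oriented when necessary. The intersection number of two slopes is $\alpha\cdot\beta$, and $\tau_\alpha$ is the right-handed Dehn twist along $\alpha$. Second homology groups have rational coefficients.
\end{notation}

\section{Preliminaries}
\label{sec:pre}

Let $M$ be a 3-manifold, let $T_1,\ldots,T_k$ be torus components of $\partial M$, and let $s_i$ be a slope on $T_i$. For $n=(n_1,\ldots,n_k)\in\Z^k$, let $\tau^n$ be the homeomorphism of $\partial M$ that is $\tau_{s_i}^{n_i}$ on $T_i$ and the identity elsewhere. We set
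\[
\Lambda(M)=\{\,n\in\Z^k \mid \tau^n \text{ extends to a homeomorphism of } M\,\}.
\]
This is a subgroup of $\Z^k$. A {\it twisting surface} in $M$ is a properly embedded disk bounded by some $s_i$, or a properly embedded annulus bounded by $s_i\cup s_j$ with $i\neq j$. Let $\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis of $\Z^k$. Twisting along the surface shows that $\varepsilon_i\in\Lambda(M)$ in the first case and that $\varepsilon_i-\varepsilon_j\in\Lambda(M)$ in the second. McCullough proved the following converse.

\begin{theorem}[\cite{McC06}]
\label{thm:McC}
If $n\in\Lambda(M)$ and $n_i\neq0$, then $s_i$ is a boundary component of a twisting surface in $M$.
\end{theorem}

Suppose that $\partial M$ consists of tori, and let $T$ be one of them. Let $M(t)$ be the Dehn filling along a slope $t$ on $T$. Intersecting with $M$ identifies $H_2(M(t),\partial M(t))$ with the subspace of $H_2(M,\partial M)$ consisting of the classes whose boundary on $T$ is a multiple of $t$. We denote the Thurston seminorms \cite{Thu86} of $M$ and $M(t)$ by $x$ and $x_t$.

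\begin{theorem}[{\cite[Corollary 2.4]{Gab87a}}]
\label{thm:norm}
Suppose that $M$ is irreducible, and let $z\in H_2(M,\partial M)$ have zero boundary on $T$. Then $x_t(z)\leqslant x(z)$ for every slope $t$, and the inequality is strict for at most one slope.
\end{theorem}

We also need two results on reducible surgeries.

\begin{theorem}[{\cite[Corollary 8.3]{Gab87b}}]
\label{thm:R}
The $0$-surgery on a non-trivial knot in $S^3$ is irreducible.
\end{theorem}

\begin{theorem}[\cite{Sch90}]
\label{thm:Sch}
Let $J$ be a knot with irreducible exterior in a closed $3$-manifold that contains a non-separating sphere. If a non-trivial surgery on $J$ is reducible, then $J$ is a cable knot and the slope is that of the cabling annulus.
\end{theorem}

For a 3-manifold $W$ whose boundary is empty or a torus, let $\Pi(W)\subset H_2(W)$ be the span of the classes of embedded spheres. It has a basis consisting of one non-separating sphere from each $S^1\times S^2$ summand in a prime decomposition of $W$. If $\partial W$ is a torus, then $H_2(W)$ injects into $H_2(W(t))$, and we regard it as a subspace.

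\begin{lemma}
\label{lem:spheres}
Let $\partial W$ be a torus. Then $\Pi(W(t))=\Pi(W)$ for all but at most one slope $t$.
\end{lemma}
\begin{proof}
Write $W=W_0\# W_1$, where $W_0$ is irreducible and $W_1$ is closed. If $\Pi(W(t))\neq\Pi(W)$, then $W_0(t)$ contains a non-separating sphere. Suppose that this happens for two slopes $t$ and $t'$. By Theorem \ref{thm:Sch}, the core of the filling $W_0(t)$ is a cable of a knot $J$, and $t'$ is the cabling slope. Then $W_0(t')$ is the connected sum of a lens space and a non-integral surgery on $J$, so that surgery contains a non-separating sphere. The exterior of $J$ is irreducible because $W_0$ is. Since cabling slopes are integral, this contradicts Theorem \ref{thm:Sch} applied to $J$.
\end{proof}

\section{Twists that extend over three Dehn fillings}
\label{sec:three}

Let $K\subset S^3$ be a knot and let $C=c_1\cup\cdots\cup c_k$ be a framed link disjoint from $K$. Set
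\[
X=E(K\cup C),\qquad T_0=\partial N(K),\qquad T_i=\partial N(c_i).
\]
Let $\mu_i$ be the meridian on $T_i$ for $0\leqslant i\leqslant k$, and let $s_i\subset T_i$ be the framing curve for $1\leqslant i\leqslant k$. The notation $X(t)$ refers to a filling of $T_0$. Thus $X(t)$ is the exterior of $C$ in $S^3_t(K)$, and $X(\infty)=E(C)$.

Let $n\in\Lambda(X(\infty))$. Surgery on $C$ along the slopes $\tau^n(\mu_i)$ gives $S^3$ again, and $K$ becomes a knot which we denote by $K^n$. We are mainly interested in the following two types.

\begin{description}
\item[{\rm Type 1 (annulus twists)}]
$C$ is the boundary of an annulus $A\subset S^3$, framed by $A$, and $n=(m,-m)$. The knot $K$ may meet the interior of $A$ in any way. We call $K^n$ the {\it $m$-fold twist of $K$ along $A$}.
\item[{\rm Type 2 (disk twists)}]
$C$ is a trivial link with the zero framing, and $n\in\Z^k$ is arbitrary.
\end{description}

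If $n$ also lies in $\Lambda(X(t))$, then filling $E(K^n)$ along $t\subset T_0$ gives $S^3_t(K)$.

\begin{example}
In the construction of \cite{Oso06}, the twist is of Type 1 and $X$ contains a pair of pants bounded by $s_1$, $s_2$ and the preferred longitude of $K$. This caps off to a twisting annulus in $X(0)$. Hence $(m,-m)$ lies in both $\Lambda(X(\infty))$ and $\Lambda(X(0))$, and the resulting knots include infinitely many distinct ones.
\end{example}

The next theorem says that there is no such example with one more slope.

\begin{theorem}
\label{thm:three}
Let $r$ and $s$ be distinct rational numbers. If
\[
n\in\Lambda(X(\infty))\cap\Lambda(X(r))\cap\Lambda(X(s)),
\]
then $K^n$ is equivalent to $K$.
\end{theorem}

We first set up the homology. The punctured Seifert surfaces of $K,c_1,\ldots,c_k$ give a basis $\sigma_0,\sigma_1,\ldots,\sigma_k$ of $H_2(X,\partial X)$. The coefficient of $\sigma_i$ in a class is its intersection number with $\mu_i$. Let $\partial_i z\in H_1(T_i;\Q)$ be the boundary of $z$ on $T_i$, and set
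\[
H=\{\,z\mid \partial_i z\in\Q s_i \text{ for } 1\leqslant i\leqslant k\,\},
\qquad
H^0=\{\,z\in H\mid \partial_0z=0\,\}.
\]
The boundaries of two classes have intersection number zero in $\partial X$. For $z,z'\in H$ this gives $\partial_0z\cdot\partial_0z'=0$. Hence
\begin{equation}
\label{eq:line}
\dim\partial_0H\leqslant1 .
\end{equation}
Also, $H^0$ is contained in the span of $\sigma_1,\ldots,\sigma_k$.

For a slope $t$ on $T_0$, let $N_t\subset H$ be the span of the classes of the twisting surfaces in $X(t)$. The seminorm $x_t$ vanishes on $N_t$, and $\partial_0N_t\subset\Q t$. By \eqref{eq:line},
\begin{equation}
\label{eq:winding}
N_t\subset H^0 \text{ for all but at most one slope } t .
\end{equation}

We say that $(K,C)$ is {\it reduced} if $k\geqslant1$, each $s_i$ is a boundary component of a twisting surface in $X(\infty)$, and $X$ contains no twisting surface.

\begin{lemma}
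\label{lem:reduced}
If $(K,C)$ is reduced, then $X$ is irreducible and $x(z)>0$ for every non-zero $z\in H^0$.
\end{lemma}
\begin{proof}
Suppose that a sphere $S\subset X$ separates $K$ from some $c_i$. Take a twisting surface in $X(\infty)$ that contains $s_i$ and is transverse to $S$. Cut it along $S$, keep the component containing $s_i$, and cap off its new boundary circles by disjoint disks near $S$. The result is a twisting surface in $X$, a contradiction. Thus $X$ is irreducible. It is boundary-irreducible as well, since it has at least two boundary tori.

Suppose that $z\in H^0$ is a non-zero integral class with $x(z)=0$. Choose a norm-minimizing surface for $z$ whose boundary curves are essential and coherently oriented on each torus. It misses $T_0$, it meets $T_i$ in copies of $s_i$, and its boundary is not empty. A component with boundary is a disk or an annulus. If an annulus had both of its ends on one torus, then together with an annulus in that torus it would form a Klein bottle in $S^3$. Hence the component is a twisting surface in $X$, again a contradiction.
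\end{proof}

\begin{lemma}
\label{lem:independent}
Let $(K,C)$ be reduced, and let $\alpha$, $\beta$, $\gamma$ be distinct slopes on $T_0$. Then the sum of the subspaces $N_\alpha\cap H^0$, $N_\beta\cap H^0$ and $N_\gamma\cap H^0$ is direct.
\end{lemma}
\begin{proof}
Let $z$ be a non-zero class in $N_t\cap H^0$. Then $x_t(z)=0<x(z)$ by Lemma \ref{lem:reduced}. So Theorem \ref{thm:norm} gives
\begin{equation}
\label{eq:others}
x_{t'}(z)=x(z)>0\quad\text{for every } t'\neq t .
\end{equation}
In particular, any two of the three subspaces meet only in $0$.

Suppose that $u+v+w=0$, where $u$, $v$, $w$ lie in the three subspaces respectively and are not all zero. Then none of them is zero. Consider the class $u-v=2u+w=-2v-w$. Adding an element of $N_t$ does not change $x_t$, so \eqref{eq:others} gives
\[
x_\alpha(u-v)=x(v),\qquad x_\beta(u-v)=x(u),\qquad x_\gamma(u-v)=2x(u)=2x(v).
\]
Both $x_\alpha(u-v)$ and $x_\beta(u-v)$ are therefore smaller than $x_\gamma(u-v)$, which is at most $x(u-v)$. This contradicts Theorem \ref{thm:norm}.
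\end{proof}

\begin{lemma}
\label{lem:configuration}
Let $(K,C)$ be reduced, and let $r\neq s$ be rational numbers. Suppose that for each $t\in\{\infty,r,s\}$, every $s_i$ is a boundary component of a twisting surface in $X(t)$. Then, after interchanging $r$ and $s$ and reversing the orientation of $c_2$ if necessary, the following hold:
\begin{enumerate}
\item $k=2$, all linking numbers of $K\cup C$ vanish, and both framings are zero;
\item $N_\infty=\Q(\sigma_1-\sigma_2)$ and $N_r=\Q(\sigma_1+\sigma_2)$;
\item $s=0$ and $N_0\cap H^0=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in\{\infty,r,s\}$, choose a basis of $N_t$ consisting of classes of twisting surfaces. Each basis element involves at most two of $\sigma_1,\ldots,\sigma_k$, and each of these occurs in some basis element. Hence $\dim N_t\geqslant k/2$.

By \eqref{eq:winding}, we can name the three slopes $\alpha$, $\beta$, $\gamma$ so that $N_\alpha$ and $N_\beta$ lie in $H^0$. Since $\dim H^0\leqslant k$, Lemma \ref{lem:independent} gives
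\[
H^0=N_\alpha\oplus N_\beta,\qquad \dim N_\alpha=\dim N_\beta=k/2,\qquad N_\gamma\cap H^0=0 .
\]
The last equality and \eqref{eq:line} show that $\dim N_\gamma\leqslant1$. Thus $k\leqslant2$, and $k=2$ because $k$ is even.

Now $H^0$ is spanned by $\sigma_1$ and $\sigma_2$. The condition $\sigma_1,\sigma_2\in H^0$ says exactly that the linking numbers and the framings vanish, which proves (1). It follows that $\sigma_0\in H$, so $\partial_0H$ is spanned by the preferred longitude of $K$. As $\partial_0N_\gamma\neq0$, we have $\gamma=0$, which proves (3). Finally, each of $N_\alpha$ and $N_\beta$ is spanned by the class of an annulus joining $T_1$ to $T_2$. Such a class in $H^0$ has the form $\pm\sigma_1\pm\sigma_2$. Since $N_\alpha\neq N_\beta$, we obtain (2).
\end{proof}

To exclude this configuration, we regard the core of a twisting annulus as a knot and apply Theorem \ref{thm:R} to it. Koda and Ozawa \cite[Section 3]{KO15} use the same device for annuli in handlebody exteriors.

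\begin{proof}[Proof of Theorem $\ref{thm:three}$]
Take a counterexample with $k$ minimal. Clearly $k\geqslant1$. If $n_i=0$, then we can delete $c_i$ without changing $K^n$ or the hypothesis. Hence every $n_i$ is non-zero. Adding an element of $\Lambda(X)$ to $n$ also changes neither $K^n$ nor the hypothesis. A twisting surface in $X$ would allow us to make some $n_i$ zero in this way, so there is none. By Theorem \ref{thm:McC}, the pair $(K,C)$ is reduced and satisfies the hypothesis of Lemma \ref{lem:configuration}.

By (1) and (2) of that lemma, $c_2$ is a parallel copy of $c_1$ in $S^3$ with the zero framing. The knot $c_1$ is non-trivial, since otherwise $C$ would be a trivial link and $N_\infty$ would have dimension two.

Let $W$ be obtained from $X$ by filling $T_1$ and $T_2$ along $s_1$ and $s_2$. Capping off identifies $H_2(W)$ with the span of $\sigma_1$ and $\sigma_2$, and it turns each twisting annulus in $X(t)$ into a sphere in $W(t)$. Sliding $c_2$ over $c_1$ shows that
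\[
W(\infty)\cong S^3_0(c_1)\,\#\,(S^1\times S^2).
\]
By Theorem \ref{thm:R}, the space $\Pi(W(\infty))$ has dimension one. Therefore
\[
\Pi(W)\subset\Pi(W(\infty))=\Q(\sigma_1-\sigma_2).
\]
By (2), the space $\Pi(W(r))$ contains $\sigma_1+\sigma_2$, so $\Pi(W(r))\neq\Pi(W)$. By (3), the manifold $W(0)$ contains a sphere whose algebraic intersection number with the core of the filling of $T_0$ is non-zero. Its class does not lie in $H_2(W)$, so $\Pi(W(0))\neq\Pi(W)$. Since $r\neq0$, this contradicts Lemma \ref{lem:spheres}.
\end{proof}

\section{Twisted Dehn fillings that yield a fixed manifold}
\label{sec:fillings}

A homeomorphism between surgeries on two twisted knots need not respect the link $C$. To apply Theorem \ref{thm:three}, we must recover twisting surfaces from the mere existence of such homeomorphisms. The following theorem does this. Related analyses of Dehn fillings that give a fixed manifold can be found in \cite{Gor02, RY16}.

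\begin{theorem}
\label{thm:fillings}
Let $M$ be a $3$-manifold whose boundary consists of tori $T_1,\ldots,T_k$, where $k\geqslant1$. Let $s_i$ and $\mu_i$ be distinct slopes on $T_i$. Let $n(1),n(2),\ldots$ be a sequence in $\Z^k$ such that $|n_i(j)|\to\infty$ for every $i$. Let $Y_j$ be the filling of $M$ along the slopes $\tau^{n(j)}(\mu_i)$. If the manifolds $Y_j$ are all homeomorphic, then $M$ contains a twisting surface.
\end{theorem}

The proof uses the torus decomposition, Thurston's hyperbolic Dehn surgery theorem, and two standard facts (see e.g.\ \cite{Jac80}).
\begin{enumerate}
\item[(a)] The Euler numbers of the Seifert fibrations of a closed 3-manifold are bounded. So are the orders of their singular fibers, if we exclude the fibrations over the sphere with at most two singular fibers.
\item[(b)] For each $l$, a closed Haken manifold contains only finitely many families of $l$ disjoint incompressible tori, up to homeomorphism.
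\end{enumerate}
We also use the following calculation. For slopes $\psi,\varphi_1,\ldots,\varphi_l,\psi'$ on a torus, the number
\begin{equation}
\label{eq:poly}
\psi\cdot\tau_{\varphi_1}^{m_1}\cdots\tau_{\varphi_l}^{m_l}(\psi')
\end{equation}
is a polynomial of degree at most one in each $m_i$. The coefficient of $m_1\cdots m_l$ is $\pm(\psi\cdot\varphi_1)(\varphi_1\cdot\varphi_2)\cdots(\varphi_l\cdot\psi')$. So if consecutive slopes in the list are distinct, the absolute value of \eqref{eq:poly} tends to infinity when all the $|m_i|$ do.

\begin{proof}[Proof of Theorem $\ref{thm:fillings}$]
We pass to subsequences without further mention. Suppose that $M$ contains no twisting surface. A closed 3-manifold has only finitely many connected summands up to homeomorphism. Hence we may replace $M$ by a prime summand with non-empty boundary, and assume that $M$ is irreducible. If $M$ is a solid torus or $T^2\times[0,1]$, then the order of $H_1(Y_j;\Z)$ is the absolute value of an expression \eqref{eq:poly}. Consecutive slopes in it are distinct because there is no twisting surface. The order tends to infinity, so these cases do not occur.

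Consider the torus decomposition of $M$ into hyperbolic and Seifert pieces. No piece is a solid torus or $T^2\times[0,1]$. We give the twisted $I$-bundle over the Klein bottle its fibration over the disk, so that each Seifert piece has a specified fibration. The fibers on the two sides of a decomposing torus are distinct slopes.

Call $T_i$ {\it vertical} if it lies in a Seifert piece with fiber $s_i$. A piece contains at most one vertical torus, since two would be joined by a twisting annulus. Call a boundary torus {\it escaping} if the lengths of its filling slopes tend to infinity and the slopes converge projectively, with limit different from the fiber when the piece is Seifert fibered. Each $T_i$ is vertical or escaping.

For a piece $Z$, let $Z_j\subset Y_j$ be the union of $Z$ and the solid tori attached to it. If $Z$ is hyperbolic, then $Z_j$ is hyperbolic for large $j$, and the cores of these solid tori are geodesics whose lengths tend to zero. If $Z$ is Seifert fibered, then the fibration extends over $Z_j$, and each escaping torus gives a singular fiber whose order tends to infinity.

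\begin{claim}
We may assume that no $Z_j$ is a solid torus, while each boundary torus remains vertical or escaping.
\end{claim}
\noindent{\it Proof of Claim $1$.}
Suppose that $Z_j$ is a solid torus for all $j$. Then $Z$ is a Seifert piece, with fiber $\varphi$ say, and the base of $Z_j$ is a disk with at most one cone point. Since $Z$ is neither a solid torus nor $T^2\times[0,1]$, it contains a vertical torus $T_i$ whose filling creates no singular fiber. In addition it has exactly one singular fiber or exactly one escaping torus, but not both.

The meridian of $Z_j$ is therefore $\tau_\varphi^{\pm n_i(j)}(\nu_j)$, where the slopes $\nu_j$ are constant or converge projectively, with limit different from $\varphi$. These meridians converge projectively to $\varphi$, and their lengths tend to infinity. As $\varphi$ is not the fiber of the adjacent piece, $\partial Z_j$ is an escaping torus of the manifold obtained by deleting $Z$ from $M$. We replace $M$ by that manifold and repeat. The number of pieces decreases each time, which proves the claim.

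\medskip

Suppose first that $M$ has no decomposing tori. If $M$ is hyperbolic, the short geodesics give a contradiction. Let $M$ be Seifert fibered. A vertical torus $T_i$ contributes $\pm n_i(j)$ plus a constant to the Euler number of $Y_j$, while the contribution of an escaping torus is bounded. By (a), there is no vertical torus. Then every boundary torus gives a singular fiber whose order tends to infinity. The base of $Y_j$ is not a sphere with at most two cone points, because $M$ is neither a solid torus nor $T^2\times[0,1]$. This contradicts (a).

Suppose now that the family $\mathcal T$ of decomposing tori is not empty. By Claim 1, each $Z_j$ is irreducible with incompressible boundary. So $Y_j$ is Haken and $\mathcal T$ is incompressible in it. By (b), we may assume that the pairs $(Y_j,\mathcal T)$ are all homeomorphic. If a piece $Z$ had an escaping torus, then the $Z_j$ would have infinitely many homeomorphism types. Hence every boundary torus of $M$ is vertical.

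On each boundary torus of a manifold $Z_j$ other than $T^2\times[0,1]$, we define a finite set of {\it distinguished} slopes. If $Z_j$ is Seifert fibered, these are the fibers of its Seifert fibrations. If it is hyperbolic, they are the slopes having one of the two smallest lengths on the cusp. Homeomorphisms preserve distinguished slopes. When the piece of $M$ on the other side of the torus is Seifert fibered, we can choose a distinguished slope that is independent of $j$ and different from the fiber of that piece. There are two cases.

\medskip
\noindent{\it Case $1$: no $Z_j$ is $T^2\times[0,1]$.}
Let $Z$ be a piece containing a vertical torus $T_i$. Fill each boundary torus of $Z_j$ along a distinguished slope of the other side, chosen as above. The result is a closed Seifert manifold whose Euler number is $\pm n_i(j)$ plus a constant. But a fixed pair $(Y_j,\mathcal T)$ gives only finitely many numbers by such fillings. This is a contradiction.

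\medskip
\noindent{\it Case $2$: some $Z_j$ is $T^2\times[0,1]$.}
Such a piece $Z$ contains one vertical torus $T_i$. The product structure of $Z_j$ identifies its two ends by a fixed map composed with $\tau_\varphi^{\pm n_i(j)}$, where $\varphi$ is the fiber of $Z$. Take a maximal chain of adjacent pieces of this kind, with fibers $\varphi_1,\ldots,\varphi_l$.

If the chain has two ends, choose distinguished slopes $\psi\neq\varphi_1$ and $\psi'\neq\varphi_l$ on the adjoining pieces. Their intersection number across the chain has the form \eqref{eq:poly}, so it is unbounded. This is impossible for a fixed pair $(Y_j,\mathcal T)$. If the chain closes up, then $Y_j$ is a torus bundle whose monodromy has the form $\tau_{\varphi_1}^{m_1}\cdots\tau_{\varphi_l}^{m_l}B$, where $B$ is fixed and each $|m_i|\to\infty$. The trace has degree at most one in each $m_i$, and the coefficient of $m_1\cdots m_l$ is
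\[
\pm(\varphi_1\cdot\varphi_2)\cdots(\varphi_{l-1}\cdot\varphi_l)(\varphi_l\cdot B\varphi_1)\neq0 .
\]
Hence the order of the torsion subgroup of $H_1(Y_j;\Z)$ tends to infinity, which is a contradiction.
\end{proof}

\section{Common Dehn surgeries of twisted knots}
\label{sec:knots}

We can now prove the results stated in the introduction.

\begin{theorem}
\label{thm:annulus}
Let $K\subset S^3$ be a knot, let $A$ be an annulus with $K\cap\partial A=\emptyset$, and let $K_m$ be the $m$-fold twist of $K$ along $A$. Let $r$ and $s$ be distinct rational numbers. Suppose that the knots $K_m$, for $m$ in some infinite set, share their $r$-surgery and share their $s$-surgery. Then $K_m$ is equivalent to $K$ for every integer $m$.
\end{theorem}

\begin{theorem}
\label{thm:disks}
Let $K\subset S^3$ be a knot and let $C$ be a $k$-component trivial link disjoint from $K$, with the zero framing. Let $r$ and $s$ be distinct rational numbers, and let $Y$ and $Y'$ be $3$-manifolds. Then the knots $K^n$, $n\in\Z^k$, with $S^3_r(K^n)\cong Y$ and $S^3_s(K^n)\cong Y'$ fall into finitely many equivalence classes.
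\end{theorem}

We return to the notation of Section \ref{sec:three}. The meridian of $K^n$ is still $\mu_0$, but its preferred longitude on $T_0$ may depend on $n$. Thus there is an integer $d(n)$ such that the slope $r$ of $K^n$ is the slope $r+d(n)$ of $K$ for every $r\in\Q$. We first control this shift.

We say that $(K,C)$ is {\it strongly reduced} if it is reduced and no $s_i$ cobounds an annulus with $\mu_0$ in $X$. Suppose that such an annulus exists. Twisting along it changes $n_i$ and preserves $\mu_0$ and the other entries of $n$. So we can make $n_i$ zero and delete $c_i$ without changing the knot $K^n$. Likewise, a twisting disk in $X$ bounded by $s_i$ allows us to delete $c_i$. A twisting annulus in $X$ bounded by $s_i\cup s_j$ allows us to delete $c_i$ and replace $n_j$ by $n_i+n_j$.

\begin{lemma}
\label{lem:shift}
Let $(K,C)$ be strongly reduced. Let $n(j)$ be a sequence in $\Lambda(X(\infty))$ with $|n_i(j)|\to\infty$ for every $i$. If the knots $K^{n(j)}$ share their $r$-surgery for some $r\in\Q$, then the sequence $d(n(j))$ is bounded.
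\end{lemma}
\begin{proof}
Otherwise, pass to a subsequence with $|d(n(j))|\to\infty$. The slope $r+d$ is the image of $r$ under $\tau_{\mu_0}^{\pm d}$. We may therefore apply Theorem \ref{thm:fillings} to all $k+1$ boundary tori of $X$, with $\mu_0$ as the twisting slope on $T_0$. It gives a disk or an annulus in $X$ bounded by one or two of $\mu_0,s_1,\ldots,s_k$. The meridian $\mu_0$ does not bound a disk in $X$, and the other possibilities are excluded by assumption.
\end{proof}

\begin{lemma}
\label{lem:two}
Let $k\in\{1,2\}$, and let $a\in\Z^k$ have non-zero entries. Let $Y_m$ be the filling of $X(t)$ along the slopes $\tau^{ma}(\mu_i)$. If infinitely many of the $Y_m$ are homeomorphic to one another, then $a\in\Lambda(X(t))$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:fillings}, $X(t)$ contains a twisting surface. This proves the lemma for $k=1$. Let $k=2$, and regard $C$ as a link in $Y_0=S^3_t(K)$.

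Suppose that $s_1$ bounds a disk in $X(t)$. Then $c_1$ is a zero-framed unknot in a ball disjoint from $c_2$, and the surgery on $c_1$ has no effect on $Y_m$. By the case $k=1$, the knot $c_2$ is a zero-framed unknot as well. Hence $\Lambda(X(t))=\Z^2$. The same holds if $s_2$ bounds a disk.

Suppose that $s_1\cup s_2$ bounds an annulus in $X(t)$. If $a_1+a_2=0$, we are done. Otherwise, twisting along the annulus shows that $Y_m$ is obtained from $Y_0$ by surgery on $c_1$ alone, with twisting number $m(a_1+a_2)$. By the case $k=1$, the knot $c_1$ is a zero-framed unknot in $Y_0$. Since $c_2$ is its framed parallel copy, $C$ is a zero-framed trivial link, and again $\Lambda(X(t))=\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:annulus}$]
We prove the assertion for every family $K_m=K^{ma}$ with $k\leqslant2$ and $a\in\Lambda(X(\infty))$, by induction on $k$. The case $k=0$ is trivial. By the induction hypothesis, Theorem \ref{thm:McC} and the deletions described before Lemma \ref{lem:shift}, we may assume that the entries of $a$ are non-zero and that $(K,C)$ is strongly reduced.

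By Lemma \ref{lem:shift}, $d(ma)$ takes a constant value $d$ for infinitely many $m$ in the given set. Lemma \ref{lem:two} then shows that $a$ lies in $\Lambda(X(r+d))$ and in $\Lambda(X(s+d))$. These are groups, so they contain $ma$ for every integer $m$. Theorem \ref{thm:three} now shows that $K^{ma}$ is equivalent to $K$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:disks}$]
Take a counterexample with $k$ minimal, and let $K^{n(j)}$ be pairwise inequivalent knots with the given surgeries. Then $k\geqslant1$. After passing to a subsequence, each entry of $n(j)$ is constant or tends to infinity in absolute value. If $n_i(j)$ is constant, we can perform that twist on $K$, along a disk disjoint from the other components of $C$, and then delete $c_i$. This contradicts minimality, so $|n_i(j)|\to\infty$ for every $i$. Minimality also implies that $(K,C)$ is strongly reduced. By Lemma \ref{lem:shift}, we may assume that $d(n(j))=d$ is constant.

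By Theorem \ref{thm:fillings}, both $X(r+d)$ and $X(s+d)$ contain twisting surfaces. By \eqref{eq:winding}, for one of these two slopes, say $t$, the class $z$ of the surface lies in $H^0$. Then $x_t(z)=0$, and $x(z)>0$ by Lemma \ref{lem:reduced}. Since $X(\infty)$ is the exterior of a trivial link, we also have $x_\infty(z)=0$. This contradicts Theorem \ref{thm:norm}.
\end{proof}

\begin{remark}
The examples of \cite{Oso06, Ter07} show that Theorem \ref{thm:annulus} fails with one slope in place of two. The restriction to a single annulus comes only from Lemma \ref{lem:two}, since Theorems \ref{thm:three} and \ref{thm:fillings} hold for any number of curves. With more curves, a twisting surface may appear in a surgered manifold only after other twists have been undone. In that situation $\tau^a$ need not extend over $X(t)$. We do not know whether twists nested in this way can give infinitely many knots with two common surgeries.
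\end{remark}

\end{document}
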